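\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainteo}{Theorem}
\renewcommand\themainteo{\Alph{mainteo}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{ejemplo}[teo]{Example}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand\ad{\operatorname{ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\SO{\operatorname{SO}}
\newcommand\SU{\operatorname{SU}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\Un{\operatorname{U}}
\newcommand\f{\mathfrak}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\spp{\mathfrak{sp}}
\newcommand\spin{\mathfrak{spin}}
\newcommand\R{\mathbb R}
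\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\F{\mathbb F}

\title[The index of symmetry of geodesic orbit spaces]{The index of
symmetry of naturally reductive and geodesic orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the distribution of symmetry of every naturally reductive
space, with no assumption of compactness, irreducibility or simple
connectedness. We then classify the leaves of symmetry of the simply
connected geodesic orbit spaces without symmetric factors. The non-flat
irreducible factors that occur are exactly the compact simple Lie groups
other than $E_8$, the sphere $S^7$ and the spaces $\SU(2n)/\Sp(n)$. We
also give a compact geodesic orbit space whose leaves of symmetry are not
closed, and we show that every irreducible symmetric space is the leaf of
symmetry of some irreducible homogeneous space.
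\end{abstract}

\maketitle

\section{Introduction}

In a symmetric space every geodesic is an orbit of a one-parameter group
of isometries. The Riemannian manifolds with this property are called
\emph{geodesic orbit spaces} \cite{KV}. They include the naturally
reductive spaces and the weakly symmetric spaces; see \cite{BN} for a
survey. It is natural to ask how much of a symmetric space survives in
them.

Olmos, Reggiani and Tamaru \cite{ORT} gave this question a precise form.
A \emph{transvection} at a point $p$ of a homogeneous Riemannian manifold
$M$ is a Killing field $X$ with $(\nabla X)_p=0$. The values at $p$ of
these fields form a subspace $\f s_p$ of $T_pM$. This defines the
\emph{distribution of symmetry} $\f s$, whose rank is the \emph{index of
symmetry}. The distribution $\f s$ is integrable, and its leaves, the
\emph{leaves of symmetry}, are totally geodesic symmetric spaces.

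The main theorem of \cite{ORT} concerns a naturally reductive space
$M=G/H$, presented by the transvection group $G$ of its canonical
connection. If $M$ is compact, simply connected, irreducible and not
symmetric, then $\f s$ is given by the fixed vectors of $H$. Reggiani
\cite{Re} obtained an analogous description for naturally reductive
nilpotent Lie groups, and Lorentzian nilmanifolds are treated in
\cite{LRV}. For other metrics there are results on compact spaces of low
co-index \cite{BOR} and on K\"ahler flag manifolds \cite{Po}. Recently
Cidre-D\'iaz, Olmos and Rodr\'iguez-V\'azquez \cite{COR} studied
homogeneous fibrations, and computed the index of all homogeneous metrics
on compact rank one symmetric spaces. As far as we know, the general
naturally reductive case was open. Our first result settles it.

\begin{mainteo}\label{A}
Let $M=G/H$ be any naturally reductive space, where $G$ is the
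transvection group of the canonical connection. Let $\f f$ be the
$G$-invariant distribution given by the fixed vectors of $H$, and let
$\f e$ be the largest parallel distribution contained in $\f s$. Then
$$\f s=\f f+\f e.$$
In particular, $\f s=\f f$ if the universal cover of $M$ has no symmetric
de Rham factor. If $M$ is simply connected, $\f e$ is tangent to the
product of its symmetric de Rham factors.
\end{mainteo}

The Euclidean factor always counts as a symmetric one. For $M$ not simply
connected, $\f e$ is described in Remark \ref{rem-e}. Unlike the proof in
\cite{ORT}, ours needs no knowledge of the full isometry group.

By Theorem \ref{A}, in the absence of symmetric factors the leaves of
symmetry of a naturally reductive space are of the group type. This is
no longer true for geodesic orbit spaces, but the exceptions are few and
can be listed.

\begin{mainteo}\label{B}
A simply connected symmetric space covers the leaf of symmetry of some
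simply connected geodesic orbit space without symmetric de Rham factors
if and only if it is a product of a Euclidean space and of spaces
homothetic to the following ones:
\begin{enumerate}
\item[(a)] the compact simple Lie groups other than $E_8$;
\item[(b)] the sphere $S^7$;
\item[(c)] the spaces $\SU(2n)/\Sp(n)$, $n\ge2$.
\end{enumerate}
The same statement holds for naturally reductive spaces if \textup{(b)}
and \textup{(c)} are deleted.
\end{mainteo}

The relation between $\f s$ and fixed vectors extends as follows.

\begin{mainteo}\label{C}
Let $M$ be a simply connected geodesic orbit space without symmetric de
Rham factors. Then $\f s$ is the orthogonal sum of invariant distributions
$\f s',\f s_1,\dots,\f s_k$, $k\ge0$, with the following properties.
\begin{enumerate}
\item[(i)] The distribution $\f s'$ is spanned by Killing fields that
commute with a transitive normal subgroup $G$ of $I_0(M)$. So its vectors
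are fixed by the isotropy of $G$.
\item[(ii)] The leaves $S_j$ of $\f s_j$ lie in the orbits of a compact
simple normal subgroup $N_j$ of $I_0(M)$. Up to coverings, $(S_j,N_j)$ is
one of the pairs
\begin{gather*}
(S^3,\Sp(m+1)),\ m\ge1;\qquad (S^7,\Spin(m)),\ m=9,10,11;\\
(\SU(2n)/\Sp(n),\SU(2n+1)),\ n\ge2.
\end{gather*}
\end{enumerate}
Each of these pairs occurs.
\end{mainteo}

For Theorem \ref{A} we differentiate twice the orthogonal projection onto
$\f s$, and use the Bianchi identity to split the curvature of the
canonical connection. For Theorems \ref{B} and \ref{C} we first show that
each non-flat factor of the leaf generates a compact ideal of the isometry
algebra, although $M$ need not be compact. The geodesic orbit property
then restricts the action of the factor on its normal space. This
restriction is a version of the criterion of Gordon \cite{Go}. Its analysis
by means of polar representations follows an idea of Tamaru \cite{Ta}, who
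classified the geodesic orbit spaces fibered over irreducible symmetric
spaces. Here no such fibration is given in advance.

Theorem \ref{C} does not say which fixed vectors lie in $\f s$. In fact
$\f s$ need not be a distribution of fixed vectors for any presentation:
Example \ref{nonclosed} is a compact geodesic orbit space whose leaves of
symmetry are not closed. We end by showing that, without the geodesic
orbit hypothesis, every irreducible symmetric space is a leaf of symmetry
(Proposition \ref{all}). These two results answer questions raised in
\cite{COR}.

\section{Preliminaries and basic facts}

\subsection{Transvections}

Manifolds are connected, and $I_0(M)$ is the identity component of the
isometry group. \emph{Invariant} means $I_0(M)$-invariant, unless another
group is named. Killing fields carry the bracket of vector fields.

Let $X$ be a transvection at $p$ and $v=X_p$. At $p$, the Lie derivative
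along $X$ agrees with $\nabla_v$. Hence
\begin{equation}\label{tv}
[X,Z]_p=\nabla_vZ,\qquad \nabla_v\Theta=0
\end{equation}
for every vector field $Z$ and every invariant tensor $\Theta$. So
invariant distributions are parallel along $\f s$, and those contained in
$\f s$ are autoparallel. Taking for $\Theta$ the curvature tensor, we see
that a parallel distribution contained in $\f s$ is tangent to a symmetric
factor of the universal cover.

For Killing fields $X,Z,W$ the Koszul formula reads
\begin{equation}\label{koszul}
2\langle\nabla_ZX,W\rangle=\langle[Z,X],W\rangle+\langle[Z,W],X\rangle
+\langle[X,W],Z\rangle .
\end{equation}
The next lemma comes from \cite[Section 6]{ORT}; see also
\cite[Section 3]{COR}.

\begin{lema}\label{two}
Let $Q$ be an invariant inner product on the Lie algebra of a compact
group $G$. Let $\f g=\f h\oplus\f p\oplus\f w$ be an orthogonal
$H$-invariant decomposition with $[\f p,\f p]\subset\f h$ and
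$[\f p,\f w]\neq0$. For the metric $tQ|_{\f p}+Q|_{\f w}$ on $G/H$, the
space $\f p$ consists of transvections at the base point if and only if
$t=2$.
\end{lema}

\begin{proof}
We have $[\f p,\f w]\subset\f w$. Let $X\in\f p$. At the base point the
right side of \eqref{koszul} vanishes if $Z\in\f p$, and equals
$(t-2)Q([X,Z],W)$ if $Z,W\in\f w$.
\end{proof}

\subsection{Some classification results}

The following theorems are not needed for Theorem \ref{A}.

\begin{enumerate}
\item[(M)] (Montgomery--Samelson, Borel; see \cite[7.13]{Be}.) The compact
connected linear groups transitive on a sphere are $\SO(n)$, $\SU(n)$,
$\Un(n)$, $\Sp(n)$, $\Sp(n)\Un(1)$, $\Sp(n)\Sp(1)$ in their standard
representations, $G_2$ on $\R^7$, $\Spin(7)$ on $\R^8$ and $\Spin(9)$ on
$\R^{16}$.

\item[(O)] (Onishchik \cite{On}.) Let a compact simple Lie algebra $\f l$
be the sum of two proper subalgebras. Up to order and automorphisms,
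either
\begin{itemize}
\item $\f l=\su(2n)$, $n\ge2$, and they are $\spp(n)$ and one of
$\su(2n-1)$, $\f u(2n-1)$; or
\item $\f l=\so(7)$, and they are $\f g_2$ and one of $\so(5)$,
$\so(5)\oplus\so(2)$, $\so(6)$; or
\item $\f l=\so(2n)$, $n\ge4$, and they are $\so(2n-1)$ and the Lie algebra
of a group transitive on $S^{2n-1}$.
\end{itemize}

\item[(K)] (See \cite{Kr}.) The pairs $(\su(2n),\spp(n))$,
$(\su(2n),\su(2n-1))$, $(\so(2n),\so(2n-1))$, with $n\ge2$, and
$(\so(7),\f g_2)$ are spherical. That is, in a complex irreducible module
the subalgebra annihilates a subspace of dimension at most one.

\item[(EH)] (Eschenburg--Heintze \cite{EH}.) Let $(\f i,\f c)$ be an
irreducible symmetric pair of compact type and rank at least two. Suppose
that the connected group of a proper subalgebra $\f c'\subset\f c$ has the
same orbits in the isotropy representation as that of $\f c$. Then either
$\f c'=[\f c,\f c]$, or $\f i=\so(9)$ and $\f c'=\f g_2\oplus\so(2)$, or
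$\f i=\so(8+k)$, $\f c=\so(8)\oplus\so(k)$ and
$\f c'=\spin(7)\oplus\so(k)$ with $k=2,3$.
\end{enumerate}

\section{Proof of Theorem \ref{A}}

Let $\f g=\f h\oplus\f m$ be the naturally reductive decomposition, and
identify $\f m$ with $T_pM$, where $p=eH$. The group $G$ is connected and
$\f g=\f m+[\f m,\f m]$. Let $\nabla^c$ be the canonical connection, $R^c$
its curvature and $D=\nabla-\nabla^c$. We recall some standard facts (see
\cite[Chapter X]{KN} and \cite{AFF}). The tensor $\langle D_xy,z\rangle$ is
a $3$-form, and the torsion of $\nabla^c$ is $-2D$. Every $G$-invariant
tensor $\Theta$ is $\nabla^c$-parallel, so $\nabla_x\Theta=D_x\cdot\Theta$.
The operators $R^c(x,y)$ span the isotropy action of $\f h$. Moreover,
$$\langle R^c(x,y)z,u\rangle=\langle R^c(z,u)x,y\rangle.$$
Put $E(x,y)=[D_x,D_y]-D_{D_xy}$. Then
$E(x,y)z=-D_{D_xy}z-D_{D_yz}x-D_{D_zx}y$ is skew in $x,y,z$, and the first
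Bianchi identity becomes
\begin{equation}\label{bianchi}
R^c(x,y)z+R^c(y,z)x+R^c(z,x)y=-4E(x,y)z.
\end{equation}

The inclusion $\f f\subset\f s$ is elementary. We write $v^*$ for the
Killing field induced by $v\in\f g$.

\begin{lema}\label{fixed}
Let $v\in\f m$ be fixed by $H$, and let $\tilde v$ be the $G$-invariant
field with value $v$ at $p$. Then $\frac12(v^*+\tilde v)$ is a transvection
at $p$ with value $v$.
\end{lema}

\begin{proof}
We have $\nabla_x\tilde v=D_x\tilde v=-D_{\tilde v}x$, so $\tilde v$ is
Killing. The flow of $v^*$ gives the $\nabla^c$-parallel transport along
its orbit through $p$. Hence $[v^*,Y]_p=\nabla^c_vY$ for every field $Y$,
which means that $(\nabla v^*)_p=D_v$.
\end{proof}

Let $\f n=\f s_p^\perp$. In the rest of this section $v,w\in\f s_p$ and
$\xi,\eta\in\f n$.

\begin{lema}\label{block}
The operators $D_v$ and $E(v,x)$, $x\in T_pM$, preserve $\f s_p$ and
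$\f n$. Moreover,
$$E(v,w)\xi=0,\qquad R^c(v,\xi)=0,\qquad R^c(v,w)\xi=0,\qquad
R^c(\xi,\eta)v=0.$$
\end{lema}

\begin{proof}
Let $P$ be the orthogonal projection onto $\f s$. Both $P$ and $\nabla P$
are invariant, and $\nabla_xP=[D_x,P]$. By \eqref{tv}, $[D_v,P]=0$ and
$$0=(\nabla_v\nabla P)(x)=[D_v,[D_x,P]]-[D_{D_vx},P]=[E(v,x),P].$$
This is the first assertion. It follows that $E(v,w)\xi=-E(v,\xi)w$ lies in
both $\f n$ and $\f s_p$, so it is zero.

The operators $R^c(x,y)$ preserve $\f s_p$, and hence $R^c(v,\xi)=0$ by the
pair symmetry. Now \eqref{bianchi} gives $R^c(v,w)\xi=-4E(v,w)\xi=0$. By
the pair symmetry again, $R^c(\xi,\eta)v=0$.
\end{proof}

\begin{lema}\label{par}
We have $\f h\cdot\f s_p\subset\f e_p$.
\end{lema}

\begin{proof}
The subspace $\f e'=\{v\in\f s_p: D_v\f n=0\}$ is $H$-invariant. Let
$v\in\f e'$. Then $D_\xi v=-D_v\xi=0$. Also $D_wv\in\f s_p$, and by Lemma
\ref{block}
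$$D_{D_wv}\xi=[D_w,D_v]\xi=0.$$
So every $D_x$ preserves $\f e'$. The $G$-invariant distribution defined by
$\f e'$ is therefore parallel, and $\f e'\subset\f e_p$.

By Lemma \ref{block}, $\f h\cdot\f s_p$ is spanned by the vectors $Av$ with
$A=R^c(w,w')$ and $w,w'\in\f s_p$. Such an $A$ annihilates $D$, and it
vanishes on $\f n$. Hence
$$D_{Av}\xi=AD_v\xi-D_vA\xi=0,$$
that is, $Av\in\f e'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Lemma \ref{fixed} gives $\f f+\f e\subset\f s$. Let $v\in\f s_p$ be
orthogonal to $\f e_p$. Since $\f e$ is invariant, Lemma \ref{par} shows
that $\f h\cdot v=0$. So Lemma \ref{fixed} applies to $v$ on the universal
cover of $M$, where the isotropy is connected.

Let $X$ be the transvection of $M$ at $p$ with $X_p=v$. A Killing field is
determined by its value and derivative at one point, so the lift of $X$ is
$\frac12(v^*+\tilde v)$. Thus the field $2X-v^*$ on $M$ commutes with
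$\f g$, and hence is $G$-invariant. Its value at $p$ is $v$, so $v$ is fixed
by all of $H$. This proves that $\f s=\f f+\f e$.

The other assertions follow from the comments after \eqref{tv}, since the
transvections of a Riemannian factor extend to the product.
\end{proof}

\begin{nota}\label{rem-e}
The deck transformations of the universal cover commute with a connected
transitive group of isometries. So they preserve each de Rham factor, and
act on the Euclidean one by translations. Hence $\f e$ lifts to the sum of
the Euclidean factor and those irreducible symmetric factors whose
transvections commute with the deck transformations.
\end{nota}

\begin{nota}\label{grouptype}
The $G$-invariant fields give an orthonormal frame of Killing fields on
each leaf of $\f f$, and their span is closed under brackets. So these
leaves are covered by Lie groups with bi-invariant metrics. They are
closed, being components of fixed point sets.
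\end{nota}

\section{The leaf of symmetry of a geodesic orbit space}

\begin{assumption}
In this section and the next, $M$ is a simply connected geodesic orbit
space without symmetric de Rham factors. We denote by $\f g$ the algebra of
all Killing fields, and by $\f h$ the isotropy algebra at $p$.
\end{assumption}

The geodesic orbit property means that for each $u\in T_pM$ there is
$Y\in\f g$ with $Y_p=u$ and $\nabla_uY=0$. The isotropy algebra acts by
$A\cdot Z_p=[A,Z]_p=-\nabla_{Z_p}A$.

\begin{lema}\label{go}
Let $\mathcal D$ be an invariant distribution.
\begin{enumerate}
\item[(i)] If $Y,Y'$ are sections of $\mathcal D$, then so is
$\nabla_YY'+\nabla_{Y'}Y$.
\item[(ii)] Every invariant vector field is Killing.
\item[(iii)] Let $X$ be a transvection at $p$ with $X_p\in\mathcal D_p$,
and let $Z\in\f g$ with $Z_p\perp\mathcal D_p$. Then
$\langle[X,Z],Z\rangle_p=0$.
\end{enumerate}
\end{lema}

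\begin{proof}
Geodesics are orbits. So a geodesic tangent to $\mathcal D$ at one point
is tangent to it everywhere, and an invariant field has constant inner
product with the velocity of any geodesic. This gives (i) and (ii).

In (iii), adding an element of $\f h$ to $Z$ changes $[X,Z]_p$ by a vector
of $\mathcal D_p$. So we may assume that $\nabla_{Z_p}Z=0$. Then, at $p$,
$\langle[X,Z],Z\rangle=\langle\nabla_XZ,Z\rangle
=-\langle\nabla_ZZ,X\rangle=0$.
\end{proof}

\subsection{The de Rham factors of the leaf}

Let $\hat{\f p}$ be the space of transvections at $p$. Then
$[\f h,\hat{\f p}]\subset\hat{\f p}$ and
$\hat{\f k}:=[\hat{\f p},\hat{\f p}]\subset\f h$. So
$$\f q=\f h\oplus\hat{\f p}=\{Z\in\f g: Z_p\in\f s_p\}$$
is a subalgebra, and $\hat{\f l}=\hat{\f k}\oplus\hat{\f p}$ is an ideal of
$\f q$. Let $\rho$ be the representation of $\f q$ on
$\f g/\f q\simeq\f n=\f s_p^\perp$. It is orthogonal by Lemma
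\ref{go}(iii).

\begin{prop}\label{derham}
The map $\rho$ is injective on $\hat{\f p}$. Moreover,
$\hat{\f l}=\f p_0\oplus\f l_1\oplus\dots\oplus\f l_r$ is a sum of ideals
of $\f q$, where $\f p_0\subset\hat{\f p}$ is abelian and each
$\f l_i=\f k_i\oplus\f p_i$ is an effective irreducible symmetric Lie
algebra of compact type. The values at $p$ of the fields in $\f p_0$ extend
to central Killing fields.
\end{prop}

\begin{proof}
The values at $p$ of $\hat{\f p}\cap\ker\rho$ define an invariant
distribution $\mathcal D\subset\f s$. We claim that $\mathcal D$ is
parallel, and hence zero. We know that it is parallel along $\f s$. Let $V$
be a local section of $\mathcal D$, let $X$ be the transvection with
$X_p=V_p$, and let $Z\in\f g$ with $Z_p=\xi\in\f n$. Then
$$\nabla_\xi V=[X,Z]_p+[Z,V]_p\in\f s_p,$$
because $\rho(X)=0$ and $\mathcal D$ is invariant. Now extend $\xi$ to a
section $Y$ of $\f s^\perp$. Lemma \ref{go}(i) gives
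$\nabla_\xi V+\nabla_{V_p}Y\in\mathcal D_p\oplus\f n$, and
$\nabla_{V_p}Y\in\f n$. Hence $\nabla_\xi V\in\mathcal D_p$, as claimed.

Let $A\in\hat{\f k}$ commute with $\hat{\f p}$. For $X,Y\in\hat{\f p}$ we
have
$$\tr\bigl(\rho(A)\rho([X,Y])\bigr)=\tr\bigl(\rho([A,X])\rho(Y)\bigr)=0.$$
So $\tr\rho(A)^2=0$ and $\rho(A)=0$. Then $A$ acts trivially on $T_pM$, and
$A=0$. Thus $\hat{\f l}$ is an effective orthogonal symmetric Lie algebra.
Since $\hat{\f k}=[\hat{\f p},\hat{\f p}]$, it is the sum of its center
$\f p_0$ and irreducible semisimple ideals $\f l_i$. All of these are
preserved by derivations, so they are ideals of $\f q$. No $\f l_i$ is of
non-compact type, since $\rho$ is orthogonal and non-trivial on it.

Finally, $\rho(\f p_0)$ is an abelian ideal of the compact Lie algebra
$\rho(\f q)$, so it is central. Hence
$[\f h,\f p_0]\subset\f p_0\cap\ker\rho=0$. As the isotropy group is
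connected, the values of $\f p_0$ extend to invariant fields. These are
Killing by Lemma \ref{go}(ii).
\end{proof}

This decomposition is the de Rham decomposition of the universal cover of
the leaf of symmetry. From now on we fix one irreducible factor and write
it as $\f l=\f k\oplus\f p$. Let $S$ be the orbit of $\f l$ through $p$. It
is a leaf of an invariant distribution contained in $\f s$, so it is
totally geodesic.

\subsection{The bracket formula}

Let $\f o$ be the space of Killing fields that are normal to $S$ at every
point of $S$. The tangential part along $S$ of a Killing field is a Killing
field of $S$, and the Killing algebra of $S$ is $\f l$. Therefore
$$\f g=\f l\oplus\f o,\qquad [\f l+\f h,\f o]\subset\f o,\qquad
\f h=\f k\oplus\f h',\quad\text{where }\f h'=\f h\cap\f o.$$
We have $[\f l,\f h']\subset\f l\cap\f o=0$. The algebra $\f l\oplus\f h'$
acts on the normal space $\nu=\nu_pS\simeq\f o/\f h'$, and the action is
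orthogonal by Lemma \ref{go}(iii). The space $[\f l,\f o]$ is identified
with a submodule of $\nu$. It is non-zero by Proposition \ref{derham}.

Define a symmetric form $\beta$ on $\f g$ as follows. On $\f o$, put
$\beta(Z,W)=\langle Z,W\rangle_p$. On $\f l$, let $\beta$ be the negative
multiple of the Killing form of $\f l$ that equals
$\frac12\langle\cdot,\cdot\rangle_p$ on $\f p$. Put $\beta(\f l,\f o)=0$.
Then $\beta$ is $\f l$-invariant and positive semidefinite, with kernel
$\f h'$. The following identity extends the bracket formula of \cite{ORT}
from $\f p$ to $\f l$.

\begin{lema}\label{bracket}
For $X\in\f l$ and $Z,W\in\f g$ we have
$\beta(X,[Z,W])=\beta([X,Z],W)$.
\end{lema}

\begin{proof}
If $Z$ or $W$ lies in $\f l$, this follows from the invariance of $\beta$.
If $X\in\f p$ and $Z,W\in\f o$, then \eqref{koszul} gives
$\langle[Z,W],X\rangle_p=2\langle[X,Z],W\rangle_p$, which is the assertion.
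The elements $X$ for which the identity holds for all $Z,W$ form an ideal
of $\f l$. This ideal contains $\f p$, so it is $\f l$.
\end{proof}

Given a simple ideal $\f a$ of $\f l$, let $\f z$ be its centralizer in
$\f g$, and put
$$\f w=[\f a,\f o],\qquad \f v=[\f a,\f g]=\f a\oplus\f w.$$
Then $\f g=\f z\oplus\f v$, $[\f z,\f v]\subset\f v$ and
$\beta(\f z,\f v)=0$. Since $\f h'\subset\f z$, the form $\beta$ is positive
definite on $\f v$. The ideal of $\f g$ generated by $\f a$ is
$\f i=\f v+[\f v,\f v]$. We write $\f z_1=\f z\cap\f i$.

\begin{prop}\label{ideal}
The ideal $\f i$ is compact and semisimple. It has an invariant inner
product $Q$ that coincides with $\beta$ on $\f v$.
\end{prop}

\begin{proof}
We first show that $\f a$ centralizes the radical $\f r$ of $\f g$.
Otherwise, let $\f j$ be the last term of the derived series of $\f r$ that
is not contained in $\f z$. Choose $X\in\f a$ and $Z\in\f j$ with
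$W=[X,Z]\ne0$. Then $[Z,W]\in[\f j,\f j]\subset\f z$, and Lemma
\ref{bracket} gives the contradiction
$$0<\beta(W,W)=\beta(X,[Z,W])=0.$$
So $\f i$ centralizes $\f r$, and is therefore reductive. The ideal
$[\f i,\f i]$ contains $\f a$, so $\f i$ is semisimple.

Let $B$ be the Killing form of $\f i$. The sum $\f i=\f z_1\oplus\f v$ is
$B$-orthogonal. Define $\Lambda$ on $\f v$ by
$\beta=B(\Lambda\,\cdot,\cdot)$, and put $\Lambda=0$ on $\f z_1$. Then
$\Lambda$ commutes with $\ad\f a$. On $\f v$ it is invertible and
$\beta$-self-adjoint, so $\f v$ is the sum of eigenspaces $\f v_\lambda$
with $\lambda\neq0$ real. Lemma \ref{bracket} says that
$\Lambda\ad X=\ad(\Lambda X)$ on $\f i$, for all $X\in\f a$. So
$\Lambda\ad X$ is a derivation. Since
$$[\Lambda\ad X,\Lambda^k\ad Y]=\Lambda^{k+1}\ad[X,Y]$$
and $\f a=[\f a,\f a]$, all the maps $\Lambda^k\ad X$ are derivations.

Hence $P_\lambda\ad X$ is a derivation, where $P_\lambda$ is the projection
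onto $\f v_\lambda$. The images of these derivations span $\f v_\lambda$,
and they vanish on $\f z_1$ and on $\f v_\mu$ for $\mu\ne\lambda$. It
follows that $[\f v_\lambda,\f z_1]\subset\f v_\lambda$ and
$[\f v_\lambda,\f v_\mu]\subset\f v_\lambda\cap\f v_\mu=0$. Thus $\f i$ is
the direct sum of the ideals
$\f i_\lambda=\f v_\lambda+[\f v_\lambda,\f v_\lambda]$. The invariant form
$Q=\sum\lambda B|_{\f i_\lambda}$ coincides with $\beta$ on $\f v$.

The projection of $\f a$ to $\f i_\lambda$ is a non-zero compact semisimple
subalgebra contained in $\f v_\lambda$, and $B$ is negative definite on it.
So every $\lambda$ is negative, and $B$ is negative definite on $\f v$.
Then $\f z_1$ acts orthogonally on $\f v$. It acts faithfully, because
$\f v$ generates $\f i$. Thus $\f z_1$ is compact, and
$$B(Z,Z)=\tr(\ad Z|_{\f v})^2+\tr(\ad Z|_{\f z_1})^2<0$$
for $0\ne Z\in\f z_1$. So $B$ is negative definite and $Q$ is positive
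definite.
\end{proof}

The complementary ideal $\f i'$ of $\f i$ in $\f g$ satisfies
$\f z=\f z_1\oplus\f i'$. So $\f h'$ acts on $\f w$ through its projection
to $\f z_1$. We denote by $G_{\f a}$ the simply connected group with Lie
algebra $\f a$.

\begin{lema}\label{graded}
Assume that $\f w\neq0$ and that a central element of $G_{\f a}$ acts on
$\f w$ as $-1$. Then $\f i$ is simple, and $(\f i,\f a\oplus\f z_1)$ is a
symmetric pair with isotropy module $\f w$.
\end{lema}

\begin{proof}
The central element defines an involution of $\f i$ with fixed algebra
$\f a\oplus\f z_1$. The projection of $\f a$ to any simple ideal of $\f i$
is non-zero, lies in $\f v$ and is fixed by the involution. So it equals
$\f a$, and there is only one such ideal.
\end{proof}

\subsection{The geodesic orbit condition}

For $X\in\f p$, let $\f k_X$ be the centralizer of $X$ in $\f k$.

\begin{lema}\label{cond}
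For all $X\in\f p$ and $\xi\in\nu$ there are $A\in\f k_X$ and $C\in\f h'$
such that $(X+A+C)\cdot\xi=0$.
\end{lema}

\begin{proof}
Let $v=X_p$ and choose $Z\in\f o$ with $Z_p=\xi$. Then
$\nabla_vZ=X\cdot\xi\in\nu$. Also $\nabla_\xi Z\in\nu$, since for
$Y\in\f p$ we have
$\langle\nabla_\xi Z,Y_p\rangle=-\langle Y\cdot\xi,\xi\rangle=0$. For each
sign there is $U_\pm\in\f h$ with $\nabla_{\xi\pm v}(Z\pm X+U_\pm)=0$. The
tangential and normal parts of this equation are
$$U_\pm\cdot v=0,\qquad \nabla_\xi Z\pm X\cdot\xi-U_\pm\cdot\xi=0.$$
Take $A+C=\frac12(U_--U_+)$.
\end{proof}

\section{Proof of Theorems \ref{B} and \ref{C}}

Let $V$ be an irreducible $\f l$-submodule of $[\f l,\f o]$, and let
$\F\in\{\R,\C,\HH\}$ be its algebra of $\f l$-endomorphisms. For $\xi\in V$
consider the subalgebra
$$\f u(\xi)=\{Y\in\f l: Y\cdot\xi\in\F\xi\}.$$
Let $V_1,\dots,V_k$ be pairwise non-isomorphic modules of this kind, and
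let $\xi_j\in V_j$. Apply Lemma \ref{cond} to $\sum\xi_j$ and project
orthogonally to each $V_j$. Since $\f h'$ commutes with $\f l$, Schur's
lemma gives
\begin{equation}\label{key}
X\in\f k_X+\bigcap_j\f u(\xi_j)\quad\text{for all }X\in\f p.
\end{equation}
In particular, $\f l=\f k+\bigcap_j\f u(\xi_j)$. If $\dim_\F V=1$, then
$V=\HH$ and $\f l$ acts through a single ideal isomorphic to $\su(2)$. In
the other case we have the following.

\begin{lema}\label{torus}
Let $\f t$ be a maximal abelian subalgebra of $\f l$, and assume that
$\dim_\F V\ge2$. Then there is $\xi\in V$ such that $\f t\cap\f u(\xi)$
acts trivially on $V$.
\end{lema}

\begin{proof}
If $\F=\R$ or $\C$, decompose $V$ into $\f t$-irreducible $\F$-subspaces
and take $\xi$ with all components non-zero. An element of
$\f t\cap\f u(\xi)$ then acts as a scalar of trace zero.

If $\F=\HH$, choose a basis in which each $t\in\f t$ acts as a matrix
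$\diag(ia_1,\dots,ia_d)$ with real $a_s$. Let $\xi=(1,u,\dots,u)$, where
$u^{-1}iu=j$. The equation $t\xi=\xi q$ gives $q=ia_1=ja_2=\dots=ja_d$, so
all $a_s$ vanish.
\end{proof}

\subsection{Factors which are not of the group type}

In this subsection $\f l$ is simple. So $\f a=\f l$ and
$\f o=\f w\oplus\f z$.

\begin{lema}\label{sphere}
If $(\f l,\f k)=(\so(2n),\so(2n-1))$ with $n\ge4$, then $n=4$ and $V$ is a
half-spin module.
\end{lema}

\begin{proof}
Let $W$ be the complex irreducible module associated with $V$. That is,
$W=V\otimes\C$ if $\F=\R$, and $W=V$ otherwise. By \eqref{key}, a
$\f k$-invariant $\F$-subspace of $V$ is $\f l$-invariant. By the branching
rule, $W|_{\f k}$ is a multiplicity free sum of self-dual modules, so a real
or quaternionic structure on $W$ preserves each summand. Hence $W|_{\f k}$
is irreducible. By the branching rule again, the highest weight is
$c(1,\dots,1,\pm1)$ with $c\in\frac12\mathbb Z$, $c>0$.

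Choose the coordinates $\epsilon_1,\dots,\epsilon_n$ on a maximal abelian
subalgebra $\f t$ so that the last sign is $+$, and so that the element
$X\in\f t$ with coordinates $(1,0,\dots,0)$ lies in $\f p$. The roots of
$\f k_X=\so(2n-2)$ are $\pm\epsilon_j\pm\epsilon_k$ with $2\le j<k$.

Suppose that $\mu_1,\dots,\mu_4$ are distinct weights with the following
properties. No difference $\mu_a-\mu_b$ is a root of $\f k_X$, and no sum
$\mu_a+\mu_b$ is zero. If $\F=\R$, no such sum is a root of $\f k_X$. Let
$w$ be a sum of non-zero vectors of these four weights. Put $\xi=w+\bar w$
if $\F=\R$, and $\xi=w$ otherwise. By \eqref{key} there is $A\in\f k_X$ with
$(X+A)\xi\in\F\xi$. Let $t$ be the $\f t$-component of $X+A$, so that
$\epsilon_1(t)=1$. Comparing the components of weight $\mu_a$, we find that
$\mu_a(t)$ does not depend on $a$, and that it is zero if $\F=\R$.

For $n\geq5$ take
\begin{align*}
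\mu_1&=c(1,1,1,1,1,1,\dots,1), & \mu_2&=c(1,-1,-1,-1,-1,1,\dots,1),\\
\mu_3&=c(-1,1,1,1,-1,1,\dots,1), & \mu_4&=c(-1,-1,-1,-1,1,1,\dots,1),
\end{align*}
where all entries after the fifth are $1$. A sum $\mu_a+\mu_b$ is a root of
$\f k_X$ only if $n=6$ and $c=\frac12$, and in that case $\F=\HH$. So the
conditions hold. But $\mu_1+\mu_2-\mu_3-\mu_4=4c\epsilon_1$ does not vanish
on $t$, a contradiction.

For $n=4$ we have $\F=\R$. If $c\ge1$, the weights $c(1,1,1,1)$,
$c(1,1,-1,-1)$, $c(1,-1,1,-1)$ and $c(1,-1,-1,1)$ satisfy the conditions.
Their sum is $4c\epsilon_1$, again a contradiction. So $n=4$ and
$c=\frac12$.
\end{proof}

\begin{lema}\label{central}
A central element of $G_{\f l}$ acts on $\f w$ as $-1$.
\end{lema}

\begin{proof}
If $\f l=\su(2)$, then $\f k_X=0$ for $X\ne0$. So \eqref{key} gives
$\f u(\xi)=\f l$, and every $V$ is $\HH$. This settles that case.

Otherwise $\f u(\xi)$ is a proper subalgebra for all $\xi\ne0$, and (O)
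applies to $\f l=\f k+\f u(\xi)$. Assume that $(\f l,\f k)$ is not
isomorphic to a pair of Lemma \ref{sphere}. Since $\f g_2$ is not a
symmetric subalgebra of $\so(7)$, the derived algebra $\f u'$ of
$\f u(\xi)$ is, up to automorphisms, one of the subalgebras in (K). It is
simple of rank at least two, so it annihilates $\xi$. By (K), $\F\neq\HH$
and $\F\xi$ is the whole subspace annihilated by $\f u'$.

There are finitely many conjugacy classes of such subalgebras $\f u'$. So
the unit sphere of $V$ is a finite union of orbits of $G_{\f l}$, or of
$G_{\f l}\cdot\Un(1)$ if $\F=\C$. Being connected, it is a single orbit. By
(M) and Lemma \ref{sphere}, in all cases $(\f l,V)$ is, up to
automorphisms, one of
$$(\su(2n),\C^{2n}),\qquad(\su(4),\R^6),\qquad(\so(2n),\R^{2n}),\qquad
(\so(7),\R^8).$$
Here $(\so(7),\R^7)$ is excluded because $\f u(\xi)=\f g_2$. In each case a
central element acts on $V$ as $-1$.

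It remains to see that all irreducible submodules of $\f w$ are isomorphic.
Otherwise $\f l=\su(4)$ or $\so(8)$. For non-zero vectors in two
non-isomorphic modules, $\f u(\xi_1)\cap\f u(\xi_2)$ is then
$\spp(1)\oplus\f u(1)$ or $\f g_2$, respectively. By (O), this contradicts
\eqref{key}.
\end{proof}

\begin{prop}\label{nongroup}
If $\f l$ is simple, then $(\f i,\f l,\f k)$ is either
$(\so(m),\so(8),\spin(7))$ with $m=9,10,11$, or
$(\su(2n+1),\su(2n),\spp(n))$ with $n\ge2$.
\end{prop}

\begin{proof}
By Lemmas \ref{central} and \ref{graded}, $(\f i,\f l\oplus\f z_1)$ is an
irreducible symmetric pair of compact type. By Lemma \ref{cond}, the groups
of $\f k\oplus\f z_1$ and $\f l\oplus\f z_1$ have the same orbits in $\f w$.
If the rank of the pair is at least two, (EH) gives the cases $m=10,11$.

If the rank is one, the group of $\f k\oplus\f z_1$ is transitive on the
unit sphere of $\f w$. Since $\f k$ is a symmetric subalgebra of $\f l$,
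(M) leaves the remaining triples in the statement and three more:
\begin{enumerate}
\item[(1)] $(\so(9),\so(8),\spp(2)\oplus\spp(1))$;
\item[(2)] $(\so(2n+1),\so(2n),\f u(n))$, $n\ge3$, with $\f z_1=0$;
\item[(3)] $(\spp(m+1),\spp(1),\f u(1))$, $m\geq1$, with $\f z_1=\spp(m)$.
\end{enumerate}

In case (1), triality identifies $\f k$ with $\so(5)\oplus\so(3)$. For
regular $X\in\f p$ we have $\f k_X\simeq\so(2)$. So $\R X+\f k_X$ is
abelian, and \eqref{key} contradicts Lemma \ref{torus}.

In case (3) we claim that $\f z_1\subset\f h$. Write $\f w=\HH^m$, with
$\f z_1$ acting on the left and $X\in\f l=\operatorname{Im}\HH$ acting by
$\xi\mapsto-\xi X$. Let $0\neq X\in\f p$, $\xi\in\f w$ and
$a\in\operatorname{Im}\HH$, and put $y=\xi a\xi^*\in\f z_1$. Apply Lemma
\ref{cond} to $\xi+y_p$. We get $C\in\f h'$ such that $[C,y]\in\f h'$ and
$C_1\xi=\xi X$, where $C_1$ is the $\f z_1$-component of $C$. But
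$$[C,y]=C_1\xi a\xi^*+\xi a(C_1\xi)^*=\xi[X,a]\xi^*,$$
and these elements span $\spp(m)$. This proves the claim.

So in cases (2) and (3) we have
$\f h=(\f k\oplus\f z_1)\oplus(\f h\cap\f i')$. The orbits of $\f i$ and
$\f i'$ are orthogonal, since $\beta(\f v,\f z)=0$. Hence $M$ has the
Riemannian factor
$$N=\SO(2n+1)/\Un(n)\qquad\text{or}\qquad N=\Sp(m+1)/\Sp(m)\Un(1).$$
By Proposition \ref{ideal}, its metric is $2Q|_{\f p}+Q|_{\f w}$.

On the other hand, $N$ is equivariantly diffeomorphic to the symmetric
space $\SO(2n+2)/\Un(n+1)$ or $\C P^{2m+1}$. Under the standard inclusions,
$\f p$ lies in the Cartan complement of this symmetric pair. So $\f p$
consists of transvections for the symmetric metric too. The isotropy
modules $\f p$ and $\f w$ are irreducible and inequivalent. By Lemma
\ref{two}, the two metrics are therefore homothetic. Thus $N$ is a
symmetric factor of $M$, contrary to our assumption.
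\end{proof}

\subsection{Factors of the group type}

Now $\f l=\f a\oplus\f a'$ is the sum of two isomorphic simple ideals, with
$\f k=\{(x,x)\}$ and $\f p=\{(x,-x)\}$. Each of $\f a$, $\f a'$ is
transitive on $S$. We call the factor \emph{regular} if one of them
commutes with $\f o$, and so is an ideal of $\f g$.

\begin{prop}\label{group}
If the factor is not regular, then $\f a\simeq\su(2)$, and one of $\f a$,
$\f a'$ generates an ideal of $\f g$ isomorphic to $\spp(m+1)$, $m\ge1$.
\end{prop}

\begin{proof}
For regular $X\in\f p$, the space $\R X+\f k_X$ lies in a maximal abelian
subalgebra $\f t$. Suppose that $\f a$ acts non-trivially on $V_1$ and
$\f a'$ on $V_2$, where $V_1$, $V_2$ have dimension at least two over their
algebras of endomorphisms. If they are isomorphic, take $V_1=V_2$. By
\eqref{key} and Lemma \ref{torus}, a non-zero element of $\f t$ acts
trivially on $V_1+V_2$. This is impossible, since $\f l$ acts faithfully on
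this space.

So one of the two ideals acts non-trivially only on modules $V=\HH$, on
which the other ideal acts trivially. Hence $\f a\simeq\su(2)$, and
$[\f l,\f o]$ is the direct sum of $\f w=[\f a,\f o]$ and
$\f w'=[\f a',\f o]$, both non-zero.

Fix $X=(x,-x)\ne0$, so that $\f k_X=\R(x,x)$. For $\xi\in\f w$ and
$\xi'\in\f w'$, Lemma \ref{cond} gives $s\in\R$ with
$$(s+1)\,x\cdot\xi\in\f h'\cdot\xi,\qquad
(s-1)\,x\cdot\xi'\in\f h'\cdot\xi'.$$
So, after interchanging the ideals if necessary,
$x\cdot\xi\in\f h'\cdot\xi$ for all $\xi\in\f w$. Conjugating by $G_{\f a}$,
we get $\f a\cdot\xi\subset\f h'\cdot\xi$ for all $\xi\in\f w$.

It follows that every irreducible submodule of $\f w$ is $\HH$, and Lemma
\ref{graded} applies. Moreover, the groups of $\f z_1$ and
$\f a\oplus\f z_1$ have the same orbits in $\f w$. By (EH) the symmetric
pair has rank one, and by (M) it is that of $\HH P^m$.
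\end{proof}

\begin{prop}\label{e8}
A regular factor is not of type $E_8$.
\end{prop}

\begin{proof}
Let $\f a'$ be an ideal of $\f g$. Its centralizer $\f g'=\f a\oplus\f o$ is
the Lie algebra of a transitive connected group $G'$. The isotropy group of
$G'$ is connected, with Lie algebra $\f h'$. Since
$(x,0)_p=\frac12(x,-x)_p$, the definition of $\beta$ gives
$\beta(Z,W)=\langle Z,W\rangle_p$ for all $Z,W\in\f g'$.

Let $\f d$ be the derived algebra of the centralizer of $\f z_1$ in $\f i$.
It contains $\f a$ and commutes with $\f z$. We claim that
$\f d\subset\f q$.

Extend $Q$ by zero on $\f i'$. Then $\beta(U,\cdot)=Q(U,\cdot)$ for
$U\in\f v$. Let $Y\in\f d$. By the invariance of $Q$, both $Y$ and
$[Y,\f g]$ are orthogonal to $\f z_1$, so they lie in $\f v$. Hence, for
$Z,W\in\f g'$,
$$\langle[Y,Z],W\rangle_p=Q([Y,Z],W)=\langle[Z,W],Y\rangle_p.$$
This expression is skew in $Z,W$, and \eqref{koszul} yields
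$(\nabla_ZY)_p=-\frac12[Y,Z]_p$.

Since $Y$ commutes with $\f h'$, the vector $Y_p$ extends to a
$G'$-invariant field $\tilde Y$. At $p$ we have
$\nabla_Z\tilde Y=\nabla_YZ=\frac12[Y,Z]$. So $\tilde Y$ is Killing, and
$Y+\tilde Y$ is a transvection at $p$. Thus $Y_p\in\f s_p$, which proves
the claim.

As $\f a$ is an ideal of $\f q$, it is a simple ideal of $\f d$. Now $\f z_1$
is the sum of its intersections with the simple ideals of $\f i$, and hence
so is $\f d$. So $\f a$ lies in one of these ideals, and $\f i$ is simple.
Also $\f i\ne\f a$, because $\f w\ne0$. If $\f a=\f e_8$, then $\f i$ must
be classical. By Schur's lemma, a centralizer in a compact classical Lie
algebra has only classical simple ideals. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
The necessity in Theorem \ref{B} follows from Propositions \ref{derham},
\ref{nongroup}, \ref{group} and \ref{e8}. For naturally reductive spaces we
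use, in addition, Theorem \ref{A} and Remark \ref{grouptype}.

For Theorem \ref{C}, let $\f s'$ be the sum of the flat factor and the
regular factors of $\f s$, and let the $\f s_j$ be the remaining factors.
Propositions \ref{nongroup} and \ref{group} give (ii).

For each regular factor $\f l_i=\f a_i\oplus\f a_i'$, let $\f a'_i$ be the
summand that is an ideal of $\f g$. The centralizer of the sum of the
$\f a_i'$ is a complementary ideal, and it contains every $\f a_i$. So its
group $G$ is transitive. The fields in the $\f a_i'$, together with the
central fields of Proposition \ref{derham}, commute with $G$ and span
$\f s'$. This gives (i).

The existence statements follow from Examples \ref{exgroup} and
\ref{exexc} below. Indeed, we may rescale these examples and take
products, and the leaf of symmetry of such a product is the product of the
leaves.
\end{proof}

\section{Examples}

\subsection{Geodesic orbit spaces}

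\begin{ejemplo}[Leaves of the group type]\label{exgroup}
Consider the simply connected normal homogeneous spaces
\begin{gather*}
\SO(n+k)/\SO(n),\qquad \SU(n+k)/\Un(n),\qquad \Sp(n+k)/\Sp(n),\\
E_8/F_4,\qquad E_8/G_2,\qquad E_8/\SU(3),\qquad E_8/\SU(2),
\end{gather*}
with $n\ge3$ and $k\ge2$. In the second row the subgroups are the factors
of $G_2F_4$, $E_6\SU(3)$ and $E_7\SU(2)$. The fixed vectors of the isotropy
form the algebras $\so(k)$, $\su(k)$, $\spp(k)$, $\f g_2$, $\f f_4$,
$\f e_6$ and $\f e_7$, respectively.

These spaces $G/H$ are irreducible, since their transvection groups are
simple \cite[Section 4]{ORT}. They are not symmetric. Otherwise they would
have two canonical connections, and by \cite[Theorem 2.1]{OR} they would be
spheres or simple Lie groups. Spheres are excluded by (M). Groups are
excluded because a simple subgroup of $U\times U$ has dimension at most
$\dim U$.

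By Theorem \ref{A}, every group in Theorem \ref{B}(a) covers a leaf of
symmetry. The Berger spheres give one-dimensional leaves, and
$\SO(5)/\SO(3)$, with irreducible isotropy, gives points.
\end{ejemplo}

\begin{ejemplo}[The pairs of Theorem \ref{C}]\label{exexc}
We use the metric $2Q|_{\f p}+Q|_{\f w}$ of Lemma \ref{two}, where $-Q$ is
the Killing form. Let $M=G/H$ be the simply connected space given by one of
the following triples $\f g\supset\f h\oplus\f p\supset\f h$:
\begin{enumerate}
\item[(1)] $\so(8+k)\supset\so(8)\oplus\so(k)\supset\spin(7)\oplus\so(k)$,
$k=1,2,3$;
\item[(2)] $\su(2n+1)\supset\f u(2n)\supset\spp(n)\oplus\f u(1)$, $n\ge2$;
\item[(3)] $\spp(m+1)^2\supset\spp(m)^2\oplus\spp(1)^2\supset
\spp(m)^2\oplus\diag\spp(1)$, $m\geq1$.
\end{enumerate}
The first two families appear in \cite{Ta}. The index of symmetry of (1)
with $k=1$ was computed in \cite{COR}.

\emph{These are geodesic orbit spaces.} Let $X\in\f p$ and $Z\in\f w$. It
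suffices to find $A\in\f h$ with $[A,X]=0$ and $[A,Z]=[X,Z]$. Indeed,
$(\nabla_ZZ)_p=0$ by \eqref{koszul}, and so the orbit of $X+Z+A$ through
$p$ is a geodesic.

In (1), the centralizer of $X\neq0$ in $\spin(7)$ is $\su(4)$, and $X$ acts
on $\R^8=\C^4$ as an imaginary scalar. The $k\le3$ components of $Z$ lie in
a complex hyperplane, on which some $A\in\su(4)$ agrees with $X$. In (2),
we may assume that $X$ acts as a scalar on each summand of
$\C^{2n}=\C^2\oplus\dots\oplus\C^2$. Then we find $A$ in $\su(2)^n$. In (3)
we find $A$ in $\spp(m)^2$.

\emph{They are irreducible.} The irreducible summands of the isotropy
representation are inequivalent, and no non-zero invariant subspace of
$\f w$ defines an integrable distribution. So there is no de Rham
splitting.

\emph{They are not symmetric.} A transvection of a round sphere is a matrix
of rank two. For $k=1$, the space (1) is $S^{15}$, and non-zero elements of
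$\spin(9)$ have rank at least eight on $\R^{16}$. So the metric is not
round, and hence not symmetric. For $k=2,3$, the space (1) contains the
previous one, up to a covering, as a totally geodesic submanifold. It is a
component of the fixed set of conjugation by $\diag(I_9,-I_{k-1})$.

In (3), a component of the fixed set of one factor $\Sp(m)$ is a sphere
$S^{4m+3}$. The transvections in $\f p$ act on it with rank at least four,
so it is not round. Finally, the space (2) has infinite $\pi_2$ and zero
Euler characteristic. An irreducible symmetric space with infinite $\pi_2$
is Hermitian, and has positive Euler characteristic.

Now $\f p\subset\f s_p$ by Lemma \ref{two}, and the full isotropy group
acts irreducibly on $\f w$. In (3) this uses the interchange of the two
factors. Hence $\f s_p=\f p$. The leaves are covered by $S^7$,
$\SU(2n)/\Sp(n)$ and $S^3$, respectively, and the last one is not regular.
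Each $\f l$ contains a simple ideal that generates a simple ideal of the
Killing algebra, of a type given by Proposition \ref{nongroup} or
\ref{group}. This ideal contains a simple factor of $\f g$ with the same
$\f w$, and so coincides with it. Thus all the pairs of Theorem \ref{C}
occur.
\end{ejemplo}

\begin{ejemplo}[Non-closed leaves]\label{nonclosed}
Let $N$ be the sphere $S^7$ with an $\Sp(2)\Sp(1)$-invariant metric $g_N$
of index of symmetry zero. Such metrics exist by \cite[Theorem A]{COR}. Let
$g_0$ be the round metric of $S^3$. Let $\xi_1$ and $\xi_2$ be unit Hopf
fields on $N$ and $S^3$, with dual forms $\eta_1$ and $\eta_2$. On
$M=N\times S^3$ consider the metric
$$g=g_N+g_0-\eta_1^2+(\eta_1-\kappa\eta_2)^2.$$
It is invariant under the transitive group $\Sp(2)\Un(1)\times\Un(2)$. We
choose $\kappa$ so that the Killing field $V=\xi_2+\kappa\xi_1$ has
non-closed orbits. We claim that $\f s=\R V$.

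Let $C$ be the isotropy circle of $\Un(2)$ at $p$. It rotates the
horizontal plane $\mathcal H_p$ of $S^3$, and it fixes the orthogonal
complement. The form dual to $V$ is $\eta_2$, so $\nabla V$ corresponds to
$\frac12d\eta_2$. Hence $(\nabla V)_p$ is a multiple of the generator of
$C$, and $V_p\in\f s_p$.

The fixed set of $C$ is the totally geodesic submanifold $F=N\times S^1$.
Its universal cover is the Riemannian product $N\times\R$, with $V$ tangent
to $\R$. The tangential part along $F$ of a transvection is a transvection
of $F$, so $\f s_p\cap T_pF=\R V_p$. By $C$-invariance, $\f s$ is either
$\R V$ or $\R V\oplus\mathcal H$. The latter is not integrable, since
brackets of horizontal fields produce $\xi_2$. This proves the claim. So
the leaves of symmetry are dense lines in $2$-tori.

Finally, $M$ is a geodesic orbit space. The product metric has this
property with respect to the above group \cite{Ni}. The Hamiltonians of the
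two metrics differ by a quadratic polynomial in the momenta of the central
fields $\xi_1$, $\xi_2$. So each geodesic of $g$ is a geodesic of the
product, moved by a central one-parameter subgroup.
\end{ejemplo}

\subsection{Arbitrary homogeneous spaces}

Several families of leaves outside the list of Theorem \ref{B} are
constructed in \cite[Theorem C]{COR}. In fact there is no restriction on
irreducible leaves.

\begin{prop}\label{all}
Every simply connected irreducible symmetric space $S$, of compact or
non-compact type, is the leaf of symmetry of an irreducible homogeneous
space. The latter can be taken compact if $S$ is compact.
\end{prop}

\begin{proof}
Let $\f l=\f k\oplus\f p$ be the symmetric Lie algebra of $S$, with
involution $\theta$ and Killing form $B$. We define an algebra
$\f g=\f l\oplus\f w$, where $\f w$ is a copy of the adjoint module, and an
inner product on $\f p\oplus\f w$.

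In the compact case, let $\f g$ be the sum of two copies of $\f l$. Embed
$\f l$ as the diagonal, let $\f w$ be the antidiagonal, and use the metric
of Lemma \ref{two} with $t=2$. In the non-compact case, let $\f w$ be an
abelian ideal, and use $-B(\theta\,\cdot,\cdot)$ on both $\f p$ and $\f w$.
Then $\ad X$ is symmetric on $\f w$ for $X\in\f p$.

Let $M$ be the simply connected homogeneous space of the pair
$(\f g,\f k)$. In both cases \eqref{koszul} shows that $\f p$ consists of
transvections, and $\theta$ induces an isometry fixing $p$. The only
$\theta$-stable subalgebras containing $\f l$ are $\f l$ and $\f g$. So
either $\f s_p=\f p$, or $M$ is symmetric.

Assume that $S$ is compact. Choose a $\theta$-stable subalgebra
$\su(2)\subset\f l$ on which $\theta$ is not trivial. By \eqref{koszul},
the orbit of $\su(2)\oplus\su(2)\subset\f g$ is totally geodesic. It is
covered by $(\SU(2)\times\SU(2))/\Un(1)$, which is diffeomorphic to
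$S^2\times S^3$. If $M$ were symmetric, this cover would be a Riemannian
product of round spheres. Exactly one of the two factors $\SU(2)$ would
then act trivially on $S^2$. This is impossible, since an isometry
interchanges these factors.

Assume that $S$ is not compact. The orbit of $\f w$ is flat. Its second
fundamental form satisfies
$\langle\alpha(Z,W),X\rangle=-\langle[X,Z],W\rangle$ for $X\in\f p$. Let
$Z\in\f w$ be an eigenvector of some $\ad X$ with non-zero eigenvalue. Then
$\alpha(\theta Z,\theta Z)=-\alpha(Z,Z)\neq0$. By the Gauss equation, the
plane spanned by $Z$ and $\theta Z$ has positive curvature. Since $M$ is
contractible, it is not symmetric.

So $\f s_p=\f p$ in both cases, and the leaf is $S$. As $S$ is irreducible
and not flat, $M$ has no Euclidean factor, and $\f p$ is tangent to a single
de Rham factor. The tangent space of this factor is $\theta$-stable, so it
is $\f p$ or $T_pM$. It is not $\f p$, because the distribution defined by
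$\f w$ is not autoparallel. Hence $M$ is irreducible.
\end{proof}

\end{document}
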